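\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\title{On Toeplitz and Hankel operators with arbitrary symbols
on Lebesgue sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. We prove that every bounded Toeplitz operator on $\ell^p$
has connected spectrum and connected essential spectrum. We also construct a
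compact Hankel operator on $\ell^p$ which, for $p\ne2$, is generated by no
$\ell^p$ multiplier. Thus the theorems of Widom and Douglas extend from $\ell^2$
to $\ell^p$, while those of Nehari and Hartman do not. This settles two problems
of B\"ottcher and Silbermann. The connectedness theorem is obtained by the
method of limit operators, and it holds on a large class of spaces, including
weighted and variable Lebesgue sequence spaces on which translations are not
uniformly bounded.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For a complex Banach space $X$, we write $\cB(X)$ for the algebra of its bounded
linear operators and $\langle x,g\rangle$ for the value of $g\in X^*$ at $x\in X$.
The index of a Fredholm operator is $\Ind A:=\dim\Ker A-\dim\Ker A^*$. The
essential spectrum of $A\in\cB(X)$ consists of those $\lambda\in\C$ for which
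$A-\lambda I$ is not Fredholm. The unit circle $\T$ carries the normalized
Lebesgue measure $d\tau$.

Our spaces consist of sequences $x=\{x_n\}_{n=0}^\infty$, and we agree that
$x_n=0$ for $n<0$. For $h\in\Z$ and $\tau\in\T$, put
\[
(V_hx)_n:=x_{n-h},\quad (D_\tau x)_n:=\tau^nx_n\quad(n\ge0).
\]
A Banach sequence space $X$ will be called \textit{admissible} if
\begin{enumerate}[(i)]
\item the unit vectors $e_n$ form a Schauder basis of $X$, with $x=\sum x_ne_n$;
\item every $D_\tau$ is an isometry of $X$;
\item $V_1$ and $V_{-1}$ are bounded on $X$.
\end{enumerate}
The entries of $A\in\cB(X)$ are the numbers $A_{jk}:=(Ae_k)_j$, and $P_n$ is the
projection onto the first $n$ coordinates.

The basic example is $\ell^p$. For $1<p<\infty$ and $\mu\in\R$, the space
$\ell^p_\mu$ has the norm $\big(\sum(n+1)^{\mu p}|x_n|^p\big)^{1/p}$. If an
exponent $p(\cdot)$ satisfies
\begin{equation}\label{eq:exponents}
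1<\inf_n p(n)\le\sup_n p(n)<\infty,\quad
|p(n+1)-p(n)|\le\frac{C}{\log(n+2)},
\end{equation}
then the variable Lebesgue space $\ell^{p(\cdot)}$ is defined by the norm
$\inf\big\{\lambda>0:\sum|x_n/\lambda|^{p(n)}\le1\big\}$. Such an exponent
need not have a limit at infinity.

Let $c_{00}$ be the set of finitely supported sequences on $\Z$. The formula for
$V_h$ also defines $V_h\varphi\in X$ for $\varphi\in c_{00}$. Suppose
$h_k\to+\infty$ and the limit
\begin{equation}\label{eq:limit-norm}
\|\varphi\|_Y:=\lim_{k\to\infty}\frac{\|V_{h_k}\varphi\|_X}{\|e_{h_k}\|_X}
\end{equation}
exists for all $\varphi\in c_{00}$. We will see that it is a norm. The
completion $Y$ of $c_{00}$ in this norm will be called a \textit{limit space}
of $X$.

\begin{lemma}\label{le:examples}
\begin{enumerate}[(a)]
\item The space $\ell^p_\mu$ is admissible and has the limit space $\ell^p(\Z)$.
\item Under \eqref{eq:exponents}, the space $\ell^{p(\cdot)}$ is admissible, and
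$\ell^q(\Z)$ is one of its limit spaces for every
$q\in[\liminf p(n),\limsup p(n)]$.
\end{enumerate}
\end{lemma}

Other admissible spaces are the separable Orlicz and Lorentz sequence spaces,
the weighted spaces $\ell^p(w)$ with $w_{n+1}/w_n$ bounded away from zero and
infinity, and the spaces of Taylor coefficients of the Hardy classes $H^p$,
$1<p<\infty$.

An operator $A\in\cB(X)$ is a Toeplitz operator if $A_{jk}=a_{j-k}$ for some
sequence $\{a_m\}_{m\in\Z}$. On $\ell^p$, the sequences that occur are the
Fourier coefficients of the functions in $M^p$, the algebra of Fourier
multipliers of $\ell^p(\Z)$. The Hankel matrix of a sequence
$a=\{a_n\}_{n=1}^\infty$ is $H(a):=(a_{j+k+1})_{j,k=0}^\infty$. It is bounded on
$\ell^p$ whenever $a_n=b_n$ for all $n\ge1$ and some $b\in M^p$.

Two fundamental results of the Hilbert space theory require no regularity of the
symbol. First, Widom \cite{W64}, answering a question of Halmos, showed that a
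Toeplitz operator on $\ell^2$ has connected spectrum. He later treated
$H^p$ \cite{W66}, and Douglas \cite[Chap.~7]{D72} proved that the essential
spectrum on $\ell^2$ is connected. Second, by Nehari's theorem \cite{N57}, every
bounded Hankel operator on $\ell^2$ comes from a function in $M^2=L^\infty(\T)$.
By Hartman's theorem \cite{H58}, this function can be chosen continuous if the
operator is compact.

B\"ottcher and Silbermann \cite[Chap.~2]{BS06} posed the problems of whether the
connectedness theorems and Nehari's theorem remain true on $\ell^p$. As far as
we know, both problems have stayed open. Connectedness can be read off when the
spectra are known explicitly, as they are for the usual classes of continuous and
piecewise continuous multipliers (see \cite[Chaps.~2 and~6]{BS06}, and
\cite{BSe00} for weighted spaces). No such description is available for general
symbols, and $M^p$ is not even inverse closed in $L^\infty(\T)$ when $p\ne2$
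\cite{I69}. On the Hankel side, Arnold, Le Merdy, and Zadeh \cite{ALZ24}
identified the space of Hankel operators on $L^p(0,\infty)$ with the dual of a
half-line version of the Fig\`a-Talamanca--Herz algebra. This duality does not
decide whether a symbol exists.

The first problem has an affirmative answer on all admissible spaces.

\begin{theorem}[Main result]\label{th:main}
Let $X$ be an admissible space, for instance $\ell^p$, $\ell^p_\mu$, or
$\ell^{p(\cdot)}$ with \eqref{eq:exponents}. Then the spectrum and the essential
spectrum of every Toeplitz operator $A\in\cB(X)$ are connected.
\end{theorem}

The second problem has a negative answer, and one matrix serves for all $p\ne2$.

\begin{theorem}\label{th:Hankel}
There is a sequence $a=\{a_n\}_{n=1}^\infty$ of nonnegative numbers with the
following properties.
\begin{enumerate}[(a)]
\item
The operator $H(a)$ is compact on $\ell^p_\mu$ whenever $1<p<\infty$ and
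$-1/p<\mu<1-1/p$.
\item
Let $X$ be an admissible space having a limit space $\ell^q(\Z)$ with
$q\in(1,\infty)\setminus\{2\}$. Then no $T\in\cB(X)$ satisfies $T_{jk}=a_{j-k}$
for all $j>k$.
\end{enumerate}
In particular, if $p\in(1,\infty)\setminus\{2\}$, then $H(a)$ is compact on
$\ell^p$, but there is no $b\in M^p$ with $b_n=a_n$ for all $n\ge1$.
\end{theorem}

The construction also disposes of the integral version of Nehari's theorem and
of the distance formula of Arveson \cite{A75}. The latter says that on $\ell^2$
relation \eqref{eq:Arveson} below is an equality with $C=1$.

\begin{corollary}\label{co:Hankel}
\begin{enumerate}[(a)]
\item
Let $p\in(1,\infty)\setminus\{2\}$. There is a function $\omega\ge0$ on
$(0,\infty)$ such that the integral operator with kernel $\omega(s+t)$ is bounded
on $L^p(0,\infty)$, but no distribution equal to $\omega$ on $(0,\infty)$
defines a bounded convolution operator on $L^p(\R)$.
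\item
Let $X$ be as in Theorem~{\rm\ref{th:Hankel}(b)}, and let $\mathcal{U}$ be the
algebra of upper triangular operators in $\cB(X)$. There is no constant $C$ such
that
\begin{equation}\label{eq:Arveson}
\operatorname{dist}(T,\mathcal{U})\le C\sup_n\|(I-P_n)TP_n\|
\quad\mbox{for all}\quad T\in\cB(X).
\end{equation}
\end{enumerate}
\end{corollary}

Our tool is the method of limit operators \cite{RRS04}, which studies an operator
$B$ through the limits of $V_{-h}BV_h$ as $h\to+\infty$. On $\ell^p$ the method
applies in its classical form. On a general admissible space, the operators
$V_{-h}BV_h$ need not be uniformly bounded. We deal with this by an idea of
Karlovich and Spitkovsky \cite[Lemma~4.2]{KS11}, who built on Rabinovich and
Samko \cite[Proposition~6.3]{RS08}. In their work on singular integral operators
on $L^{p(\cdot)}(\R)$, they pass to the limit in the norm as well as in the
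operator, so that the limit operator acts on a standard Lebesgue space. The
spaces \eqref{eq:limit-norm} are an abstract form of this device. The other
ideas borrowed for Theorem~\ref{th:main} are Widom's differential equation in the
spectral parameter \cite{W64,W66} and Douglas' reduction to index zero \cite{D72}.

Section~\ref{sec:examples} proves Lemma~\ref{le:examples}.
Section~\ref{sec:auxiliary} contains algebraic facts about Toeplitz operators and
the properties of Fej\'er means. In Section~\ref{sec:key} we construct limit
spaces and prove the key lemma, which attaches a bounded symbol to every operator
whose diagonals converge.

Theorem~\ref{th:main} is proved in Section~\ref{sec:main-proof}, along the
following lines. The diagonals of $(A-\lambda I)^{-1}$ converge, and their limits
turn out to be the coefficients $s_m(\lambda)$ of $(a-\lambda)^{-1}$, where $a$
is the symbol of $A$. Conversely, all entries of $(A-\lambda I)^{-1}$ can be
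recovered from primitives of the functions $s_m$. Hence a closed curve in the
resolvent set cannot separate the essential range of $a$, and the resolvent
continues to the side of the curve that is free of this range.

Section~\ref{sec:Hankel} deals with Theorem~\ref{th:Hankel} and
Corollary~\ref{co:Hankel}. The heart of that section is a finite-dimensional
estimate in $\ell^q$, and limit spaces serve there only to carry it to $X$. For
Hankel matrices of order $n$, the estimate shows that the constant in Nehari's
theorem on $\ell^p$ grows at least like $(\log n)^{|1/p-1/2|}$. We do not know
whether this rate is optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of admissible spaces}\label{sec:examples}
\subsection{Power weights}
Conditions (i)--(iii) are evident for $\ell^p_\mu$. Since
$(h+j+1)^\mu/(h+1)^\mu\to1$ as $h\to+\infty$ for each $j\in\Z$, the limit
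\eqref{eq:limit-norm} equals $\|\varphi\|_p$. This is Lemma~\ref{le:examples}(a).

\subsection{Variable exponents}
Condition (ii) is clear for $\ell^{p(\cdot)}$, and (i) holds because the exponent
is bounded. Let $\{r,s\}=\{p(n),p(n+1)\}$. Treating the cases $t\ge(n+2)^{-2}$
and $t<(n+2)^{-2}$ separately, we get from \eqref{eq:exponents} that
\[
t^r\le e^{2C}t^s+(n+2)^{-2}\quad(0\le t\le1).
\]
Summation over $n$ gives $\|V_{\pm1}\|\le e^{2C}+1$, which is (iii).

As $p(n+1)-p(n)\to0$, every $q\in[\liminf p(n),\limsup p(n)]$ is the limit of
some sequence $p(h_k)$ with $h_k\to+\infty$, and then $p(h_k+j)\to q$ for all
$j\in\Z$. For $\varphi\in c_{00}$ and $\lambda>0$ it follows that
\[
\lim_{k\to\infty}\sum_j|\varphi_j/\lambda|^{p(h_k+j)}=\lambda^{-q}\|\varphi\|_q^q.
\]
The right-hand side is less than $1$ if $\lambda>\|\varphi\|_q$ and greater than
$1$ if $\lambda<\|\varphi\|_q$. Hence $\|V_{h_k}\varphi\|\to\|\varphi\|_q$.
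Since $\|e_n\|=1$, Lemma~\ref{le:examples}(b) is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}\label{sec:auxiliary}
From now on $X$ is admissible. For $g\in X^*$ we put $g_n:=\langle e_n,g\rangle$,
so that $\langle x,g\rangle=\sum x_ng_n$.

\subsection{Fredholm Toeplitz operators}
The operator $V_m$ is Fredholm of index $-m$, and
\begin{equation}\label{eq:shifts}
V_mV_l=V_{m+l}\quad\mbox{if}\quad m\le0\quad\mbox{or}\quad l\ge0.
\end{equation}
An operator $A\in\cB(X)$ is Toeplitz exactly when $V_{-1}AV_1=A$. For such $A$,
with entries $a_{j-k}$, we set
\[
A^{(\kappa)}:=V_{-\kappa}A\quad(\kappa\ge0),\qquad
A^{(\kappa)}:=AV_{-\kappa}\quad(\kappa<0).
\]
This is the Toeplitz operator with entries $a_{j-k+\kappa}$.

The next lemma is a form of Coburn's lemma \cite{C66}, and it is known on
$\ell^p$ \cite[Chap.~2]{BS06}. We give an algebraic proof in the spirit of
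\cite{HR84}.

\begin{lemma}\label{le:Coburn}
A Toeplitz operator $A\in\cB(X)$ that is Fredholm of index zero is invertible.
\end{lemma}
\begin{proof}
Otherwise $\Ker A$ and $\Ker A^*$ are both nonzero and finite-dimensional. Put
$A_1:=AV_1$, so that $A=V_{-1}A_1$ and $\Ind A_1=-1$. Then
\[
\Ker A_1\subset\Ker A,\quad V_1\Ker A_1\subset\Ker A,\quad
\Ker A^*\subset\Ker A_1^*,\quad V_{-1}^*\Ker A^*\subset\Ker A_1^*.
\]
Both $V_1$ and $V_{-1}^*$ act on sequences as the forward shift. They have no
eigenvectors, and hence no nonzero finite-dimensional invariant subspaces.
Therefore the first and the third inclusions are strict. This gives
$\Ind A_1\le\Ind A-2=-2$, a contradiction.
\qed
\end{proof}

\subsection{The inverse of a Toeplitz operator}
We will use a semi-infinite version of the Gohberg--Semencul formula \cite{GS72}.

\begin{lemma}\label{le:inverse}
Let $A\in\cB(X)$ be an invertible Toeplitz operator and $B:=A^{-1}$. Define
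$f\in X$, $g\in X^*$, and $c\in\C$ by
\[
f:=Be_0,\quad \langle x,g\rangle:=(Bx)_0,\quad c:=f_0=g_0.
\]
Then $c\ne0$ and, for $x\in X$ and $j,k\ge0$,
\begin{equation}\label{eq:inverse-1}
(Bx)_j=\frac1c\sum_{l=0}^jf_{j-l}\langle V_{-l}x,g\rangle,
\qquad
Be_k=\frac1c\sum_{l=0}^kg_{k-l}V_lf.
\end{equation}
Moreover, for every $m\in\Z$,
\begin{equation}\label{eq:inverse-2}
\lim_{k\to\infty}B_{k+m,k}=r_m:=\frac1c\langle V_{-m}f,g\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Delta:=B-V_1BV_{-1}$. From $V_{-1}AV_1=A$ we get $V_{-1}A\Delta=0$. Thus
$A\Delta x=\langle x,\psi\rangle e_0$ for some $\psi\in X^*$, that is,
$\Delta x=\langle x,\psi\rangle f$. Comparing the zeroth coordinates, we find
$g=c\psi$. Since $B$ is onto, $g\ne0$. Hence $c\ne0$ and
\[
Bx=\frac1c\langle x,g\rangle f+V_1BV_{-1}x.
\]
By iteration,
\[
Bx=\frac1c\sum_{l=0}^{n-1}\langle V_{-l}x,g\rangle V_lf+V_nBV_{-n}x\quad(n\in\N).
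\]
Taking $n=j+1$ gives the first formula in \eqref{eq:inverse-1}. Taking $x=e_k$
and $n=k+1$ gives the second. The latter implies
$B_{k+m,k}=c^{-1}\sum_{n=0}^kf_{n+m}g_n$, and \eqref{eq:inverse-2} follows.
\qed
\end{proof}

\subsection{Fej\'er means}
For $L\in\N$, let $F_L\ge0$ be the Fej\'er kernel, so that
\begin{equation}\label{eq:Fejer}
\int_\T\tau^mF_L(\tau)\,d\tau=(1-|m|/L)_+\quad(m\in\Z).
\end{equation}
By (i) and (ii), the map $\tau\mapsto D_\tau$ is strongly continuous. For
$B\in\cB(X)$ we may therefore define
\[
\sigma_L(B)x:=\int_\T F_L(\tau)D_\tau BD_\tau^{-1}x\,d\tau\quad(x\in X).
\]
The operator $D_\tau BD_\tau^{-1}$ has entries $\tau^{j-k}B_{jk}$, and $\{F_L\}$
is an approximate identity. This gives the following standard fact
(cf.\ \cite{S74}).

\begin{lemma}\label{le:Fejer}
The operator $\sigma_L(B)$ has entries $(1-|j-k|/L)_+B_{jk}$, its norm is at most
$\|B\|$, and it converges strongly to $B$ as $L\to\infty$.
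\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Norms of translations and limit operators}\label{sec:key}
\subsection{Technical lemma}
Part (b) below is our counterpart of \cite[Lemma~4.2]{KS11}.

\begin{lemma}\label{le:technical}
\begin{enumerate}[(a)]
\item
There is a sequence $h_k\to+\infty$ for which the limit \eqref{eq:limit-norm}
exists for all $\varphi\in c_{00}$. For any such sequence the limit is a norm,
and the convergence is uniform on bounded subsets of finite-dimensional subspaces
of $c_{00}$.
\item
If the sequences $w_k\in c_{00}$ are supported in a fixed finite set and converge
coordinatewise to $w$, then
\[
\lim_{k\to\infty}\frac{\|V_{h_k}w_k\|_X}{\|e_{h_k}\|_X}=\|w\|_Y.
\]
\item
The bilateral shift $(U\varphi)_j:=\varphi_{j-1}$ extends to an invertible
operator on $Y$. Its spectrum contains a circle
$\T_\varrho:=\{z\in\C:|z|=\varrho\}$ with $\varrho>0$.
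\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\gamma:=\max\{\|V_1\|,\|V_{-1}\|\}$. Then
$\gamma^{-|j|}\le\|e_{h+j}\|/\|e_h\|\le\gamma^{|j|}$ for $h,h+j\ge0$. The
identity $x_ne_n=\int_\T\tau^{-n}D_\tau x\,d\tau$ shows that
$|x_n|\,\|e_n\|\le\|x\|$. Hence, if $\varphi$ is supported in $[-d,d]$ and
$h\ge d$, then
\[
\max_j\gamma^{-|j|}|\varphi_j|\le\frac{\|V_h\varphi\|_X}{\|e_h\|_X}
\le\sum_j\gamma^{|j|}|\varphi_j|.
\]
Thus, for fixed $d$, the norms in the middle form an equicontinuous and pointwise
bounded family. The Arzel\`a--Ascoli theorem and a diagonal argument give the
sequence $\{h_k\}$, and equicontinuity gives the uniformity. By the lower
estimate, the limit is a norm.

(b) This follows from the uniformity in (a).

(c) Define $D_\tau$ on $c_{00}$ by the same formula as on $X$. For
$\varphi\in c_{00}$ and large $h$,
\[
V_hU^{\pm1}\varphi=V_{\pm1}V_h\varphi,\quad
V_hD_\tau\varphi=\tau^{-h}D_\tau V_h\varphi.
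\]
So $\|U^{\pm1}\|_{\cB(Y)}\le\gamma$, and $D_\tau$ is an isometry of $Y$. Since
$D_\tau UD_\tau^{-1}=\tau U$, the spectrum of $U$ is invariant under rotations.
It is nonempty and does not contain zero.
\qed
\end{proof}

\subsection{Key lemma}
Until the end of Section~\ref{sec:main-proof}, we fix a limit space $Y$ and a
circle $\T_\varrho$ as in Lemma~\ref{le:technical}. If $Y=\ell^q(\Z)$, then
$\varrho=1$. By the coefficients of $b\in L^\infty(\T_\varrho)$ we mean the numbers
\[
b_m:=\int_\T b(\varrho\tau)(\varrho\tau)^{-m}\,d\tau\quad(m\in\Z).
\]

\begin{lemma}\label{le:key}
Let $B\in\cB(X)$, and suppose that $b_m:=\lim_{k\to\infty}B_{k+m,k}$ exists for
every $m\in\Z$. Then the numbers $b_m$ are the coefficients of a function
$b\in L^\infty(\T_\varrho)$, and $\|b\|_\infty\le\|B\|$.
\end{lemma}
\begin{proof}
Fix $L\in\N$ and put $\pi_L(z):=\sum_m(1-|m|/L)_+b_mz^m$. Let $\varphi\in c_{00}$.
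By Lemma~\ref{le:Fejer}, for large $k$ we have
$\sigma_L(B)V_{h_k}\varphi=V_{h_k}w_k$, where
\[
(w_k)_j:=\sum_{l\in\operatorname{supp}\varphi,\ |j-l|<L}
(1-|j-l|/L)B_{h_k+j,h_k+l}\,\varphi_l.
\]
The sequences $w_k$ are supported in a fixed finite set and converge
coordinatewise to $\pi_L(U)\varphi$. Divide the inequality
\[
\|V_{h_k}w_k\|_X\le\|B\|\,\|V_{h_k}\varphi\|_X
\]
by $\|e_{h_k}\|_X$ and apply Lemma~\ref{le:technical}(b). The result is
$\|\pi_L(U)\varphi\|_Y\le\|B\|\,\|\varphi\|_Y$. By the spectral mapping theorem
and Lemma~\ref{le:technical}(c), $|\pi_L|\le\|B\|$ on $\T_\varrho$. Any weak-star
cluster point of $\{\pi_L\}$ in $L^\infty(\T_\varrho)$ is the required function.
\qed
\end{proof}

We call $b$ the \textit{symbol} of $B$. On $\ell^2$ this notion goes back to
Barr\'{\i}a and Halmos \cite{BH82}. Every Toeplitz operator has a symbol, and by
\eqref{eq:inverse-2} so does the inverse of an invertible Toeplitz operator.

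\subsection{The symbol of the inverse}
Entrywise limits do not respect products in general, so the following statement
needs a proof.

\begin{lemma}\label{le:symbol-inverse}
Let $A\in\cB(X)$ be an invertible Toeplitz operator with symbol $a$. Then
$1/a\in L^\infty(\T_\varrho)$, and the coefficients of $1/a$ are the numbers
$r_m$ from \eqref{eq:inverse-2}.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:key}, the numbers $r_m$ are the coefficients of some
$r\in L^\infty(\T_\varrho)$. For $j\in\Z$, Parseval's identity gives
$(ar)_j=\sum_ma_{j+m}r_{-m}$, and the series converges absolutely. On the other
hand,
\[
\sigma_L(A^{(j)})=\sum_m(1-|m|/L)_+a_{j+m}V_m.
\]
With the notation of Lemma~\ref{le:inverse}, we deduce from \eqref{eq:inverse-2}
and Lemma~\ref{le:Fejer} that
\[
(ar)_j=\lim_{L\to\infty}\frac1c\langle\sigma_L(A^{(j)})f,g\rangle
=\frac1c\langle A^{(j)}f,g\rangle.
\]
If $j\ge0$, then $A^{(j)}f=V_{-j}e_0$, so the last expression is $1$ for $j=0$
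and $0$ for $j>0$. If $j<0$, then
$\langle AV_{-j}f,g\rangle=(V_{-j}f)_0=0$. Hence $ar=1$.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{sec:main-proof}
\subsection{Recovering the resolvent from its limit operator}
Let $A\in\cB(X)$ be a Toeplitz operator, $a$ its symbol, and $\cR$ the essential
range of $a$. For $\lambda\notin\cR$, let $s_m(\lambda)$ be the $m$th coefficient
of $(a-\lambda)^{-1}$. These functions are holomorphic on $\C\setminus\cR$, and
\begin{equation}\label{eq:infinity}
s_0(\lambda)=-\lambda^{-1}+O(|\lambda|^{-2}),\qquad
s_m(\lambda)=O(|\lambda|^{-2})\quad(m\ne0)
\end{equation}
as $\lambda\to\infty$. Given $\kappa\in\Z$, consider the Toeplitz operators
\begin{equation}\label{eq:pencil}
A_\lambda:=(A-\lambda I)^{(\kappa)}=A^{(\kappa)}-\lambda V_{-\kappa},
\end{equation}
whose symbols are $z^{-\kappa}(a(z)-\lambda)$. Let $G$ be the open set of all
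$\lambda$ for which $B_\lambda:=A_\lambda^{-1}$ exists.

\begin{lemma}\label{le:ODE}
The set $G$ does not meet $\cR$. There are holomorphic functions $c$ and $u_m$,
$m\in\Z\setminus\{0\}$, on $G$ such that $c$ has no zeros,
\begin{equation}\label{eq:ODE}
c'=s_0c,\qquad u_m'=s_m\quad(m\ne0),
\end{equation}
and each entry of $B_\lambda$ is the product of $c(\lambda)$ and a fixed
polynomial in finitely many of the $u_m(\lambda)$.
\end{lemma}
\begin{proof}
Let $f,g,c$ be associated with $A_\lambda$ as in Lemma~\ref{le:inverse}. They
depend holomorphically on $\lambda\in G$. By Lemma~\ref{le:symbol-inverse}, we
have $\lambda\notin\cR$ and
\begin{equation}\label{eq:ODE-1}
\frac1c\langle V_{-m-\kappa}f,g\rangle=s_m\quad(m\in\Z).
\end{equation}
From \eqref{eq:pencil} we get $B_\lambda'=B_\lambda V_{-\kappa}B_\lambda$. Using
\eqref{eq:inverse-1}, \eqref{eq:shifts}, and \eqref{eq:ODE-1}, we obtain
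\begin{align*}
f_j'&=(B_\lambda V_{-\kappa}f)_j
=\frac1c\sum_{l=0}^jf_{j-l}\langle V_{-l-\kappa}f,g\rangle
=\sum_{l=0}^jf_{j-l}s_l,\\
g_k'&=\langle V_{-\kappa}B_\lambda e_k,g\rangle
=\frac1c\sum_{l=0}^kg_{k-l}\langle V_{l-\kappa}f,g\rangle
=\sum_{l=0}^kg_{k-l}s_{-l}.
\end{align*}
Since $f_0=g_0=c\ne0$, we can define the $u_m$ by the identities of formal power
series
\[
\sum_{j\ge0}f_jz^j=c\exp\Big(\sum_{m\ge1}u_mz^m\Big),\qquad
\sum_{k\ge0}g_kz^k=c\exp\Big(\sum_{m\ge1}u_{-m}z^m\Big).
\]
Each $u_m$ is a polynomial in the ratios $f_j/c$, $g_k/c$, and is therefore
single-valued and holomorphic on $G$. The equations for $f_j'$ and $g_k'$ say
that the logarithmic derivatives in $\lambda$ of these two series are
$\sum_{m\ge0}s_mz^m$ and $\sum_{m\ge0}s_{-m}z^m$. This is \eqref{eq:ODE}.
Finally, the ratios $f_j/c$, $g_k/c$ are polynomials in the $u_m$, and by
\eqref{eq:inverse-1},
\[
(B_\lambda)_{jk}=c\sum_{l=0}^{\min\{j,k\}}\frac{f_{j-l}}{c}\,\frac{g_{k-l}}{c}.
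\]
This proves the last assertion.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $\Sigma$ be the spectrum or the essential spectrum of $A$, and assume that
this compact set is disconnected. By a standard fact of plane topology, there is
a polygonal Jordan curve $\Gamma\subset\C\setminus\Sigma$ whose interior
$\Omega_+$ and exterior $\Omega_-$ both meet $\Sigma$. We orient $\Gamma$
counterclockwise.

The index of $A-\lambda I$ is constant on $\Gamma$. Denote it by $-\kappa$, and
note that $\kappa=0$ if $\Sigma$ is the spectrum. For $\lambda\in\Gamma$, the
operator \eqref{eq:pencil} is Fredholm of index zero, so $\Gamma\subset G$ by
Lemma~\ref{le:Coburn}. If $\lambda\in G$, then $A-\lambda I$ is Fredholm, and it
is invertible when $\kappa=0$. Thus $G\cap\Sigma=\emptyset$. We will reach a
contradiction by showing that $G$ contains $\Omega_+$ or $\Omega_-$.

By Lemma~\ref{le:ODE}, $\Gamma$ does not meet $\cR$. Therefore
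\[
\chi(z):=-\frac1{2\pi i}\int_\Gamma\frac{d\lambda}{a(z)-\lambda}
\]
is, almost everywhere, the characteristic function of
$\{z\in\T_\varrho:a(z)\in\Omega_+\}$. For $m\ne0$, Fubini's theorem and
\eqref{eq:ODE} give
\[
\chi_m=-\frac1{2\pi i}\int_\Gamma u_m'(\lambda)\,d\lambda=0.
\]
So $\chi$ is constant, which means that $\cR\subset\Omega_-$ or
$\cR\subset\Omega_+$.

For $\zeta\notin\Gamma$, introduce the bounded operators
\[
C_\zeta:=\frac1{2\pi i}\int_\Gamma\frac{B_\lambda}{\lambda-\zeta}\,d\lambda,
\qquad
E:=\frac1{2\pi i}\int_\Gamma B_\lambda\,d\lambda.
\]
Since $A_\zeta=A_\lambda+(\lambda-\zeta)V_{-\kappa}$, we have
\begin{equation}\label{eq:main}
A_\zeta C_\zeta=\nu(\zeta)I+V_{-\kappa}E,\qquad
C_\zeta A_\zeta=\nu(\zeta)I+EV_{-\kappa},
\end{equation}
where $\nu=1$ on $\Omega_+$ and $\nu=0$ on $\Omega_-$.

Suppose first that $\cR\subset\Omega_-$. Then all $s_m$ have primitives in a
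simply connected neighborhood of $\Omega_+\cup\Gamma$. As $\Gamma$ is connected,
\eqref{eq:ODE} shows that $c$ and the $u_m$ coincide on $\Gamma$ with functions
holomorphic in this neighborhood. By Lemma~\ref{le:ODE}, the same is true for
every entry of $B_\lambda$. Cauchy's theorem yields $E=0$, and \eqref{eq:main}
gives $\Omega_+\subset G$.

Suppose now that $\cR\subset\Omega_+$, and choose $\lambda_0\in\cR$. By
\eqref{eq:infinity}, the functions $s_m$, $m\ne0$, and
$s_0(\lambda)+(\lambda-\lambda_0)^{-1}$ are $O(|\lambda|^{-2})$ at infinity. Hence
they have primitives holomorphic in a simply connected neighborhood of
$\Omega_-\cup\Gamma\cup\{\infty\}$ on the Riemann sphere. By \eqref{eq:ODE}, the
functions $u_m$ and $(\lambda-\lambda_0)c(\lambda)$ coincide on $\Gamma$ with
functions holomorphic in that neighborhood. Consequently, every entry of
$B_\lambda/(\lambda-\lambda_0)$ extends from $\Gamma$ holomorphically to
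$\Omega_-$ and is $O(|\lambda|^{-2})$ at infinity. Thus $C_{\lambda_0}=0$. Taking
$\zeta=\lambda_0$ in \eqref{eq:main}, we find
\[
V_{-\kappa}E=EV_{-\kappa}=-I.
\]
For $\zeta\in\Omega_-$, equalities \eqref{eq:main} now read
$A_\zeta C_\zeta=C_\zeta A_\zeta=-I$. Hence $\Omega_-\subset G$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Hankel operator without a symbol}\label{sec:Hankel}
\subsection{Building blocks}
Let $N=2^m$ with $m\in\N$. For $t\in\Z$, put
\[
\alpha^{N}_t:=
\begin{cases}
N2^{-j}&\mbox{if $2^j\le t<2^{j+1}$ and $t\equiv j\ (\mathrm{mod}\ N)$ for some
$j\in\{N,\dots,2N-1\}$},\\
0&\mbox{otherwise}.
\end{cases}
\]
Thus $\alpha^N$ consists of $N$ averaging kernels, which have different dyadic
scales and lie in different residue classes. The first feature makes the Hankel
matrix bounded, and the second makes every completion large.

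\begin{lemma}\label{le:upper}
If $1<p<\infty$ and $-1/p<\mu<1-1/p$, then the norms of $H(\alpha^N)$ on
$\ell^p_\mu$ are bounded by a constant independent of $N$.
\end{lemma}
\begin{proof}
Let $s\ge1$. The set $\{s,\dots,s+N-1\}$ meets at most two of the intervals
$[2^j,2^{j+1})$ with $j\ge N$. So it contains at most two indices $t$ with
$\alpha_t^N\ne0$. For these, $\alpha^N_t\le2N/t$ and $t\ge(s+2^N)/2$. Hence
\[
\sum_{t=s}^{s+N-1}\alpha_t^N\le\frac{8N}{s+2^N}.
\]
Let $0<\theta<1$. Splitting the range of $k$ into blocks of length $N$, we obtain
\begin{align}
\sum_{k=0}^\infty\frac{\alpha^N_{j+k+1}}{(k+1)^\theta}
&\le\frac{8N}{j+1+2^N}+8\sum_{l=1}^\infty\frac{N(Nl)^{-\theta}}{j+1+Nl}
\nonumber\\
&\le\frac{8N2^{-N(1-\theta)}}{(j+1)^\theta}
+8\int_0^\infty\frac{t^{-\theta}\,dt}{j+1+t}
\le\frac{C_\theta}{(j+1)^\theta},
\label{eq:Schur}
\end{align}
where $C_\theta$ depends only on $\theta$.

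We now apply Schur's test with $\theta:=\mu+1/p$. By H\"older's inequality and
\eqref{eq:Schur},
\[
|(H(\alpha^N)x)_j|^p\le C_\theta^{p-1}(j+1)^{-\theta(p-1)}
\sum_{k=0}^\infty\alpha^N_{j+k+1}(k+1)^{\theta(p-1)}|x_k|^p.
\]
Multiply by $(j+1)^{\mu p}$ and sum over $j$. Since $\theta(p-1)-\mu p=1-\theta$,
we can use \eqref{eq:Schur} with $1-\theta$ in place of $\theta$. This gives
$\|H(\alpha^N)\|^p\le C_\theta^{p-1}C_{1-\theta}$.
\qed
\end{proof}

\subsection{A lower estimate for all completions}
The next lemma reflects the classical fact that, for $q<2$, the $L^q$ norms of
the Littlewood--Paley pieces of an $L^q$ function need not be $q$-summable. We
write $\|R\|_q$ for the norm of a finite matrix acting on $\ell^q$, and
$q':=q/(q-1)$.

\begin{lemma}\label{le:lower}
Let $1<q<\infty$ and $d:=2\cdot4^N$. Suppose $R=(R_{st})_{s,t=0}^{d-1}$ is a
complex matrix such that $R_{st}$ is real and $R_{st}\ge\alpha^N_{s-t}$ whenever
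$s>t$. Then
\[
\|R\|_q\ge\tfrac14N^{|1/q-1/2|}.
\]
\end{lemma}
\begin{proof}
The matrix $(R_{d-1-t,d-1-s})_{s,t=0}^{d-1}$ satisfies the same hypotheses, and
its norm on $\ell^{q'}$ is $\|R\|_q$. So we may assume that $q\le2$.

Put $K:=4^N/N$ and $L_j:=2^j/N$ for $N\le j<2N$. These are integers, $2L_j\le K$,
and $d=2KN$. Take independent random variables $\eps_j$ and $\tau_j$,
$N\le j<2N$, where $\eps_j=\pm1$ with equal probabilities and $\tau_j\in\T$ has
density $F_{L_j}$. Define random vectors $x,y\in\C^d$ by
\[
x_{Nk}:=\sum_{j=N}^{2N-1}\eps_j\tau_j^k\quad(0\le k<K),\qquad
y_{Nn+j-N}:=\eps_j\tau_j^{L_j-n}\quad(0\le n<2K,\ N\le j<2N),
\]
the remaining coordinates of $x$ being zero. Then $\E\|x\|_2^2=KN$, and $x$ has at
most $K$ nonzero coordinates. Hence
\begin{equation}\label{eq:lower-1}
\E\|x\|_q\le K^{1/q-1/2}(KN)^{1/2}=K^{1/q}N^{1/2},\qquad
\|y\|_{q'}=(2KN)^{1/q'}.
\end{equation}
By independence and \eqref{eq:Fejer},
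\[
\E\big(y_{Nn+j-N}\,x_{Nk}\big)=\Big(1-\frac{|n-k-L_j|}{L_j}\Big)_+.
\]
This is nonnegative, and it vanishes unless $0<n-k<2L_j$. Therefore only entries
with $s>t$ contribute to the expectation of $\sum_{s,t}R_{st}y_sx_t$, and all
contributions are nonnegative. We keep those with $l:=n-k\in[L_j,2L_j)$. For them
$n<2K$ automatically, and $\alpha^N_{Nl+j-N}=1/L_j$. Thus
\begin{equation}\label{eq:lower-2}
\E\sum_{s,t}R_{st}y_sx_t\ge
K\sum_{j=N}^{2N-1}\frac1{L_j}\sum_{l=L_j}^{2L_j-1}\Big(2-\frac l{L_j}\Big)
\ge\frac{KN}2.
\end{equation}
The left-hand side is at most $\|R\|_q\,\E(\|x\|_q\|y\|_{q'})$. From
\eqref{eq:lower-1}--\eqref{eq:lower-2} we conclude that
$\|R\|_q\ge2^{-1-1/q'}N^{1/q-1/2}$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:Hankel}}
Put
\[
a:=\sum_{m=1}^\infty m^{-2}\alpha^{2^m}.
\]

(a) Each $H(\alpha^N)$ has finite rank. By Lemma~\ref{le:upper}, the series for
$H(a)$ converges in the operator norm on $\ell^p_\mu$. So $H(a)$ is compact.

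(b) Let $\{h_k\}$ produce the limit space $\ell^q(\Z)$, and let
$\beta:=\sup_n\|P_n\|<\infty$. Fix $N=2^m$ and $d=2\cdot4^N$. By
Lemma~\ref{le:technical}(a), there is an $h=h_k$ such that
\begin{equation}\label{eq:window}
\tfrac12\|\varphi\|_q\le\frac{\|V_h\varphi\|_X}{\|e_h\|_X}\le2\|\varphi\|_q
\end{equation}
for all $\varphi$ supported in $\{0,\dots,d-1\}$. As $\|P_{h+d}-P_h\|\le2\beta$,
every $T\in\cB(X)$ satisfies
\begin{equation}\label{eq:section}
\big\|(T_{h+s,h+t})_{s,t=0}^{d-1}\big\|_q\le8\beta\|T\|.
\end{equation}
If $T_{jk}=a_{j-k}$ for $j>k$, then Lemma~\ref{le:lower} applies to $m^2$ times
the matrix in \eqref{eq:section}. Hence
\[
32\beta\|T\|\ge m^{-2}2^{m|1/q-1/2|}\quad\mbox{for all}\quad m\in\N,
\]
which is impossible for $q\ne2$.

The last assertion follows by taking $X=\ell^p$ and $T=(b_{j-k})_{j,k=0}^\infty$.
\qed

\subsection{Proof of Corollary~\ref{co:Hankel}}
(a) Let $\omega:=a_n$ on $[n-1,n)$ for $n\in\N$. If $s\in[j,j+1)$ and
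$t\in[k,k+1)$, then
\[
\omega(s+t)\le a_{j+k+1}+a_{j+k+2}.
\]
By H\"older's inequality on unit intervals, the norm of the integral operator is
therefore at most the norm of $H(a)+V_{-1}H(a)$ on $\ell^p$.

Suppose $W\in\cB(L^p(\R))$ is the convolution with a distribution equal to
$\omega$ on $(0,\infty)$. Choose a smooth function $\phi$ with support in
$(0,1/4)$ and integral one, and put
\[
T_{jk}:=\int_\R\big(W[\phi(\cdot-k-1/2)]\big)(s)\,\phi(s-j)\,ds\quad(j,k\ge0).
\]
Integer translates of $\phi$ have disjoint supports, so this matrix is bounded on
$\ell^p$. For $j>k$, only the values of $\omega$ on $(j-k-3/4,j-k-1/4)$ are
involved, and $T_{jk}=a_{j-k}$. This contradicts Theorem~\ref{th:Hankel}(b).

(b) Let $N,d,h$ be as in the proof of Theorem~\ref{th:Hankel}(b). Define $T$ by
$T_{h+s,h+t}:=\alpha^N_{s-t}$ for $0\le s,t<d$, all other entries being zero. Up
to the order of its columns, the nonzero block of $(I-P_n)TP_n$ is a submatrix of
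$H(\alpha^N)$. By \eqref{eq:window},
\[
\sup_n\|(I-P_n)TP_n\|\le8\beta\|H(\alpha^N)\|_{\cB(\ell^q)},
\]
and by Lemma~\ref{le:upper} this is bounded in $N$. On the other hand,
subtracting an operator of $\mathcal{U}$ from $T$ does not change the entries
below the diagonal. Hence \eqref{eq:section} and Lemma~\ref{le:lower} give
\[
\operatorname{dist}(T,\mathcal{U})\ge\frac{N^{|1/q-1/2|}}{32\beta}.
\]
Letting $N\to\infty$, we see that \eqref{eq:Arveson} fails for every $C$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
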